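\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mgo}{\mathfrak m}
\newcommand{\pgo}{\mathfrak p}
\DeclareMathOperator{\edim}{edim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of de Smit's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Smit conjectured, and Brochard proved, that for a morphism $A\to B$ of Artin local rings of equal embedding dimension, a $B$-module is flat over $B$ as soon as it is flat over $A$. We give a short proof of the whole of Brochard's theorem, including the Noetherian case and the assertion that the closed fiber is a complete intersection. Freeness follows from one induction on null-homotopies and from Nakayama's lemma.
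\end{abstract}

\maketitle

\subsection*{Notations}
Rings are commutative. For a Noetherian local ring $R$, we write $\mgo_R$ for the maximal ideal and $\edim(R)$ for the least number of elements that generate it. We call $R$ a complete intersection if its completion is the quotient of a regular local ring by a regular sequence. The ideal generated by a sequence $x=(x_1,\dots,x_n)$ is written $J_x$.

\section{Introduction}

Diamond's version \cite{Diamond} of the Taylor--Wiles method rests on a freeness criterion which is proved by patching infinitely many modules. De Smit conjectured a criterion that involves only one module. Brochard and M\'ezard \cite{BM} settled it for flat morphisms in embedding dimension at most two. Brochard then proved it in general, in the following stronger form, and showed how it replaces patching in Wiles's argument.

\begin{thm}[{Brochard \cite[Theorem 1.1]{Bro17}}]\label{thm:main}
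Let $A\to B$ be a local morphism between Noetherian local rings with $\edim(B)\leq\edim(A)$, and let $M$ be a nonzero $B$-module which is flat over $A$. Suppose either that both rings are Artin, or that $M$ is finitely generated over $B$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $B$ is flat over $A$, and the two embedding dimensions are equal.
\item $B/\mgo_AB$ is a zero-dimensional complete intersection.
\item $M$ is free, hence flat, over $B$.
\end{enumerate}
\end{thm}

\begin{cor}[de Smit's conjecture]
If $A\to B$ is a morphism of Artin local rings and $\edim(A)=\edim(B)$, then every $B$-module which is flat over $A$ is flat over $B$.
\end{cor}

Several proofs are known. The first one \cite{Bro17} expresses generators of $\mgo_A$ in terms of generators of $\mgo_B$ and studies the determinant $\Delta$ of the resulting matrix, through a computation with its minors. Wiebe's criterion for complete intersections then gives (2), and (3) follows from a flatness criterion over Gorenstein rings and a fiberwise criterion, both taken from \cite{BM}. Brochard, Iyengar and Khare \cite{BIK23} found a simpler proof for finitely generated modules, which also applies when the flat dimension of $M$ over $A$ is at most $\edim(A)-\edim(B)$. It uses Cohen factorizations, a theorem of Auslander and Buchsbaum on annihilators, Nagata's change of rings theorem and the Jacobi--Zariski sequence. They later extended this result to complexes \cite{BIK25}; see the survey \cite[\S2]{Iye25}. In another direction, Brochard \cite{Bro23} replaced the minors by morphisms of Koszul complexes, obtained a linkage theorem for $\Delta$, and derived freeness criteria from it.

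Our aim is a more direct proof of Theorem~\ref{thm:main}; we do not treat these generalizations. Assertions (1) and (3) require only the definition of the Koszul complex, basic properties of flatness and Nakayama's lemma. Assertion (2) requires in addition three textbook facts on regular local rings. We use no determinant, no Gorenstein property, no factorization of the morphism and no change of rings theorem, and the two cases of the theorem are handled together.

The closest earlier work is \cite{Bro23}. The idea of retaining from flatness only the independence of a sequence, in the sense of Lech, is Brochard's \cite{Bro17,Bro23}. The two instances of Lemma~\ref{lem:cycles} that we need, for a Koszul complex in degrees $0$ and $1$, can be extracted from the proof of \cite[Theorem 3.4]{Bro23}, and the first one already from \cite[Lemma 2.1]{Bro17}. Actions on complexes up to homotopy are the subject of \cite{BIK25}. The simplification comes from two observations. First, when the lemma is stated for an arbitrary complex, it can be proved by removing one element of the sequence at a time, with no computation. Second, its degree $1$ case directly controls the relations in a minimal presentation of a module. Applied to $M$, this gives (3). Applied to $B$, viewed as a module over a regular ring, it gives the equations of the closed fiber.

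Section~\ref{sec:proof} contains the entire proof. It uses no result from the papers discussed above.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{defi}[Lech \cite{Lech}, Hanes \cite{Hanes}]
Let $M$ be a module over a ring $R$. A sequence $x=(x_1,\dots,x_n)$ in $R$ is \emph{$M$-independent} if every relation $\sum x_im_i=0$ in $M$ has all its coefficients $m_i$ in $J_xM$.
\end{defi}

If $A$ is a Noetherian local ring, a minimal system of generators $x$ of $\mgo_A$ is $M$-independent for every flat $A$-module $M$. Indeed, the kernel $Z$ of $x:A^n\to A$ lies in $\mgo_AA^n$ by minimality, and the kernel of $x:M^n\to M$ is the image of $Z\otimes_AM$ by flatness.

Everything will follow from the next lemma.

\begin{lem}\label{lem:cycles}
Let $R$ be a ring, $x=(x_1,\dots,x_n)$ a sequence in $R$, and $(K,d)$ a chain complex of $R$-modules. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
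\item $x$ is $K_q$-independent for every $q$;
\item multiplication by each $x_i$ is null-homotopic on $K$.
\end{enumerate}
If $K_{p+n}=0$, then every cycle $z\in K_p$ belongs to $dK_{p+1}+J_xK_p$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $K$ and $p$ at once. If $n=0$, then $K_p=0$. Let $n\geq1$. The sequence $(x_1,\dots,x_{n-1})$ and the complex $K/x_nK$ again satisfy (a) and (b): a relation $\sum_{i<n}x_ic_i=x_nc$ in $K_q$ forces $c_i\in J_xK_q$, and the homotopies, being $R$-linear, pass to the quotient.

Choose a homotopy $h$ with $dh+hd=x_n$. Then $d(hz)=x_nz$, so $hz$ becomes a cycle of degree $p+1$ in $K/x_nK$. Since $(p+1)+(n-1)=p+n$, the induction hypothesis gives
\[
hz=da+x_1b_1+\dots+x_nb_n,\qquad a\in K_{p+2},\quad b_i\in K_{p+1}.
\]
Applying $d$, we get $x_nz=x_1\,db_1+\dots+x_n\,db_n$. By (a), the coefficient $z-db_n$ of $x_n$ in this relation belongs to $J_xK_p$.
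\end{proof}

We will apply this to the Koszul complex $K(u,M)=\Lambda^\bullet(R^s)\otimes_RM$ of a sequence $u=(u_1,\dots,u_s)$ on an $R$-module $M$. Its terms are finite direct sums of copies of $M$, they vanish in degrees greater than $s$, and its differential $K_1=M^s\to K_0=M$ is $(m_j)\mapsto\sum u_jm_j$. Multiplication by any element $\sum w_ju_j$ of $J_u$ is null-homotopic on it: a homotopy is given by exterior multiplication by $(w_1,\dots,w_s)\in R^s$ (see \cite[1.6.5]{BH}).

\begin{lem}\label{lem:relations}
Let $R$ be a Noetherian local ring, $M$ an $R$-module, and $x=(x_1,\dots,x_n)$ an $M$-independent sequence in $\mgo_R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M\neq\mgo_RM$, then $\edim(R)\geq n$.
\item If $\edim(R)\leq n$ and $M=F/N$ for $R$-modules $F$ and $N\subset\mgo_RF$, then $N\subset J_xF+\mgo_RN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a system of $s=\edim(R)$ generators of $\mgo_R$. As $J_x\subset J_u$, the complex $K=K(u,M)$ satisfies conditions (a) and (b) of Lemma~\ref{lem:cycles}.

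(i) If $s<n$, then $K_n=0$, and Lemma~\ref{lem:cycles} with $p=0$ gives $M=dK_1+J_xM=\mgo_RM$.

(ii) Here $K_{n+1}=0$, so Lemma~\ref{lem:cycles} applies with $p=1$. Let $\nu\in N$. Since $N\subset\mgo_RF$, we can write $\nu=dy$ with $y\in K_1(u,F)=F^s$. The image of $y$ in $K_1=F^s/N^s$ is a cycle, hence
\[
y\in dK_2(u,F)+J_xF^s+N^s.
\]
Applying $d$, we get $\nu\in J_xF+\mgo_RN$.
\end{proof}

Before proving the theorem, we state the three standard facts needed for its assertion (2).
\begin{enumerate}[label=(R\arabic*)]
\item A complete Noetherian local ring of embedding dimension $n$ is a quotient of a regular local ring of dimension $n$ \cite[Theorem 29.4 and \S21]{Mat}.
\item The localization of a regular local ring at a prime ideal is regular \cite[Theorem 19.3]{Mat}.
\item A system of parameters of a regular local ring is a regular sequence \cite[Theorems 17.4 and 17.8]{Mat}.
\end{enumerate}

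\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\edim(A)$, and let $x=(x_1,\dots,x_n)$ be the image in $\mgo_B$ of a minimal system of generators of $\mgo_A$. Then $J_x=\mgo_AB$, and $x$ is independent on every $A$-flat $B$-module.

We begin with (3) and (1). Lifting a basis of $M/\mgo_BM$, we obtain a morphism $F\to M$ from a free $B$-module which is bijective modulo $\mgo_B$. Its kernel $N$ lies in $\mgo_BF$. Nakayama's lemma applies to $M$, to its quotients and to $N$, because either $\mgo_B$ is nilpotent or all these modules are finitely generated. In particular $M=F/N$ and $M\neq\mgo_BM$. By Lemma~\ref{lem:relations}, we have $\edim(B)=n$ and
\[
N\subset\mgo_AF+\mgo_BN.
\]
As $F/N$ is flat over $A$, the map $N/\mgo_AN\to F/\mgo_AF$ is injective, that is, $N\cap\mgo_AF=\mgo_AN$. Therefore
\[
N=(N\cap\mgo_AF)+\mgo_BN=\mgo_BN,
\]
and $N=0$. So $M$ is free over $B$. Since $M\neq0$, the module $B$ is a direct summand of $M$, and is thus flat over $A$.

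For (2), we only use that $B$ is flat over $A$ and that $\edim(B)=n$. Completing $B$ preserves these properties, and replaces $B/\mgo_AB$ by its completion. By (R1) we may therefore assume that $B=Q/I$, with $Q$ regular local of dimension $n$. Lift $x$ to a sequence $f=(f_1,\dots,f_n)$ in $\mgo_Q$; it is $B$-independent. Lemma~\ref{lem:relations}(ii), with $R=F=Q$ and $N=I$, gives $I\subset J_f+\mgo_QI$. Hence $I\subset J_f$ by Nakayama's lemma, and
\[
B/\mgo_AB=Q/J_f.
\]
Let $\pgo$ be a prime ideal of $Q$ containing $J_f$. The module $B_\pgo=Q_\pgo/IQ_\pgo$ is nonzero and flat over $A$, so $f$ is $B_\pgo$-independent. By (R2) and Lemma~\ref{lem:relations}(i),
\[
\dim Q_\pgo=\edim(Q_\pgo)\geq n=\dim Q,
\]
whence $\pgo=\mgo_Q$. Thus $Q/J_f$ has dimension zero, and $f$ is a system of parameters of $Q$. It is a regular sequence by (R3), which proves (2).
\end{proof}

\end{document}
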